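\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\numberwithin{equation}{section}

\title{\textbf{Five-dimensional string backgrounds and the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the classification of compact $5$-dimensional $\nabla$-Einstein manifolds due to Brienza, Fino, Fowdar and Grantcharov. Its rigidity step previously relied on a foliated version of the splitting theorem of Apostolov, Dr\u{a}ghici and Moroianu. Here it follows from the second derivative test along a complex curve. The soliton potential is obtained from a linear equation and Bochner's formula. We also give a short direct proof of the characterization of co-K\"ahler-like manifolds, which covers the Hermitian theorem of Zhao and Zheng as well.
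\end{abstract}

\tableofcontents

\section{Introduction}

A normal almost contact metric manifold $(M,\phi,\xi,\eta,g)$ with Killing Reeb field carries exactly one connection $\nabla$ which preserves the structure and whose torsion is a $3$-form $H$ \cite{FI}. Such manifolds are called \emph{Sasaki with torsion}, and $\nabla$ plays for them the role of the Bismut connection. When $H$ is closed and the Ricci form $\rho^\nabla$ vanishes, the structure is called \emph{$\nabla$-Einstein}. In dimension five these are the string backgrounds with restricted holonomy in $\SU(2)$.

Brienza, Fino, Fowdar and Grantcharov \cite{BFFG} classified the compact $\nabla$-Einstein $5$-manifolds. The purpose of this paper is to prove that classification by simpler means. We also reprove the following theorem, from which their argument starts. Their results on geometric flows and on dimension seven are separate and are not treated here.

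\begin{thm}[{\cite[Theorem 1.1]{BFFG}}]\label{thm:CKL}
On a Sasaki with torsion manifold of any dimension, the curvature of $\nabla$ satisfies the first Bianchi identity if and only if $dH=0$ and $\nabla H=0$.
\end{thm}

In \cite{BFFG} this is deduced from the curvature characterization of parallel Bismut torsion in \cite{ZZ2}. It can also be deduced by applying the main theorem of Zhao and Zheng \cite{ZZ} to $M\times\R$. That theorem is proved by computing in components, first for the torsion $1$-form and then for the whole torsion. In Section~\ref{sec:CKL} we use neither result. We apply the Ricci identity once to $\nabla H$ and once to $H$, and compare types.

Sections~\ref{sec:flat} and~\ref{sec:E}, which are independent of Section~\ref{sec:CKL}, contain the proof of the main theorem. In its statement $g^T$ is the transverse metric, $\theta$ is its Lee form, and $c$ is the trace of $d\eta$, which is constant on a $\nabla$-Einstein manifold.

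\begin{thm}[{\cite[Theorem 1.2]{BFFG}}]\label{thm:5}
Let $M$ be a compact $5$-dimensional $\nabla$-Einstein manifold. There is a unique smooth function $f$ with $\int_Me^{-f}=1$ for which $V=\theta^\sharp-\grad f$ is $\nabla$-parallel, and the following hold.
\begin{enumerate}
\item If $V\neq0$, then $\nabla$ is flat and the universal cover of $M$ is isometric to $\R^2\times\SU(2)$.
\item Suppose that $V=0$. Then $\tilde g^T=e^{-f}g^T$ is K\"ahler; let $\tilde s^T$ be its scalar curvature.
\begin{enumerate}
\item If $c=0$, then $M$ is a mapping torus of a compact Ricci-flat K\"ahler $4$-manifold.
\item If $c\neq0$, then $\tilde s^T=2c^2e^f$, and there are two possibilities.
\begin{enumerate}
\item The function $f$ is constant. Then $\nabla$ is flat and the universal cover is $\SU(2)\times\C$. The structure induced on $\SU(2)$ is, up to scale, the standard left-invariant Sasaki structure.
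\item The function $f$ is not constant. Then $\nabla$ is not flat, and $M$ is locally an $S^1$-bundle over a K\"ahler $4$-manifold whose scalar curvature $\tilde s^T$ is positive, non-constant and solves
\begin{equation}\label{eqn:box}
\Box_{\tilde g^T}\,\tilde s^T=\tfrac12(\tilde s^T)^2-|\widetilde{\Ric}|^2 .
\end{equation}
\end{enumerate}
\end{enumerate}
\end{enumerate}
\end{thm}

The only proof known to us is the one in \cite{BFFG}. It has four substantial inputs, and we remove each of them.
\begin{itemize}
\item Case 2(b)(i) uses the splitting theorem of \cite{ADM}, adapted to foliations in \cite{ABLS}. This rests in turn on Sekigawa's integral formula for almost K\"ahler manifolds \cite{Sek}. We show instead that each of the two obstructions $p$ to a splitting satisfies $\Box\log p\geq6p^2$ along a complex curve wherever it is positive. So it has no positive maximum (Proposition~\ref{prop:split}). This is the main simplification.
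\item The function $f$ is taken from \cite{KS}, where it comes from the Perelman-type theorem that compact generalized Ricci solitons are gradient. We note that $d\theta=0$ in dimension five, after which Bochner's formula suffices (Proposition~\ref{prop:f}).
\item The flat cases use Theorem~\ref{thm:CKL}, and hence \cite{ZZ2}. Since $H$ is closed, one Bianchi identity is enough (Lemma~\ref{lem:flat}).
\item Case 2(a) uses the classification of compact Bismut--Hermite--Einstein surfaces \cite{GI}. We obtain $H=0$ directly from the maximum principle.
\end{itemize}
What we quote is the local formalism of Section~\ref{sec:pre}, together with textbook facts on Lie groups, harmonic forms and scalar elliptic operators.

Several ideas are borrowed. The quantity $p$ is the twist of a foliation by complex curves, familiar from Monge--Amp\`ere foliations \cite{BB}. Duchamp and Kalka showed that the leaves of a non-holomorphic complex foliation of a complex surface carry a metric of constant curvature (see \cite{DK}). Our step is to compare the twist metric with the induced one by means of the Ricci form. The local geometry of K\"ahler surfaces with two orthogonal complex foliations is described in \cite{DP}. The Bochner formula with drift is that of \cite{BE}, and Bakry--\'Emery curvature is applied to string backgrounds in \cite{St}. Finally, the holonomy argument for $V\neq0$ and the conformal change leading to \eqref{eqn:box} are those of \cite{BFFG}; compare \cite{ABLS}.

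\section{Preliminaries}\label{sec:pre}

We follow the sign conventions of \cite{BFFG} and refer to \cite{Bl} for background. Manifolds are connected, and tensors are extended complex multilinearly. For a metric $g$ we write $\Box_g=\operatorname{tr}_g\operatorname{Hess}$.

An almost contact metric structure on $M^{2n+1}$ satisfies
\[
\phi^2=-\mathrm{Id}+\eta\otimes\xi,\qquad \eta(\xi)=1,\qquad g^T:=g(\phi\cdot,\phi\cdot)=g-\eta\otimes\eta .
\]
Vectors in $\ker\eta$ are called \emph{horizontal}. The fundamental form is $F=g(\cdot,\phi\cdot)$. For a $k$-form $\beta$ we put $\phi\beta=(-1)^k\beta(\phi\cdot,\dots,\phi\cdot)$. We also write $d^\phi F=\phi\,dF$, and $d^\phi h=\phi\,dh$ for a function $h$. A \emph{$\phi$-basis} is an orthonormal frame $\{\xi,e_j,\phi e_j\}_{j=1}^n$. The trace of a $2$-form is $\Lambda\beta=\sum_j\beta(\phi e_j,e_j)$, and $c:=\Lambda d\eta$.

Suppose that the structure is Sasaki with torsion, that is, normal with $\xi$ Killing. Then the flow of $\xi$ preserves the structure, and $(g^T,\phi)$ descends to an integrable Hermitian structure on each local quotient $N$ by this flow. Forms which locally come from $N$ are called \emph{basic}. The form $d\eta$ is basic of type $(1,1)$. Thus $M$ is locally an $S^1$-bundle over $N$ with connection form $\eta$.

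\begin{thm}[\cite{FI}]\label{thm:FI}
A Sasaki with torsion manifold has a unique metric connection $\nabla$ with $\nabla\phi=0$ and $\nabla\eta=0$ whose torsion $T$ defines a $3$-form $H=g(T(\cdot,\cdot),\cdot)$. One has $\nabla=\nabla^g+\frac12T$ and $H=\eta\w d\eta+d^\phi F$.
\end{thm}

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. For an orthonormal frame $\{E_i\}$ and a $\phi$-basis, set
\[
\Ric^\nabla(X,Y)=\sum_iR(X,E_i,E_i,Y),\qquad \rho^\nabla(X,Y)=\sum_jR(X,Y,e_j,\phi e_j).
\]
The symbol $\mathfrak S$ denotes the cyclic sum over $X,Y,Z$.

\begin{defn}[\cite{BFFG}]
A Sasaki with torsion manifold is \emph{co-K\"ahler-like} if the first Bianchi identity $\mathfrak S\,R(X,Y)Z=0$ holds. It is \emph{$\nabla$-Einstein} if $dH=0$ and $\rho^\nabla=0$.
\end{defn}

Every metric connection with skew-symmetric torsion satisfies the following classical identities; see \cite[Section 2]{FI} or \cite[Section 2]{IS}. With $\sigma(X,Y,Z,W)=\mathfrak S\,g(T(X,Y),T(Z,W))$,
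\begin{align}
\mathfrak S\,R(X,Y,Z,W)&=(\nabla_WH)(X,Y,Z)+(dH-\sigma)(X,Y,Z,W),\label{eqn:B1}\\
\mathfrak S\,R(W,X,Y,Z)&=(\nabla_WH)(X,Y,Z)-\tfrac12dH(X,Y,Z,W),\label{eqn:B2}\\
\Ric^g(X,X)&=\Ric^\nabla(X,X)+\tfrac14\textstyle\sum_i|T(X,E_i)|^2.\label{eqn:ric}
\end{align}
As in Riemannian geometry, if the left-hand side of \eqref{eqn:B1} or of \eqref{eqn:B2} vanishes identically, then $R(X,Y,Z,W)=R(Z,W,X,Y)$, and so both vanish.

\begin{rmk}\label{rmk:ricci}
We shall compute Ricci forms on the canonical bundle. Let $\Psi$ be a local basic $(n,0)$-form of constant non-zero length. Then $\nabla\Psi=-ia\otimes\Psi$ with $a$ real. The trace of $R(X,Y)$ on $(1,0)$-vectors is $i\rho^\nabla(X,Y)$, so $\rho^\nabla=da$.

Likewise, the Chern--Ricci form of a Hermitian manifold $N$ is $\rho^C=d\alpha$, where $\alpha$ is the unique real $1$-form with $d\Psi=-i\alpha\w\Psi$. In the K\"ahler case $\rho^C=\Ric(\cdot,\phi\cdot)$. For a real function $h$ we have $dh\w\Psi=-i\,d^\phi h\w\Psi$, and hence
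\begin{equation}\label{eqn:conf}
d(e^h\Psi)=-i(\alpha+d^\phi h)\w e^h\Psi .
\end{equation}
\end{rmk}

When $\dim M=5$, the Lee form is the basic $1$-form defined by $dF=\theta\w F$, so that
\begin{equation}\label{eqn:H}
H=\eta\w d\eta+\phi\theta\w F .
\end{equation}
If $\beta$ is a real $(1,1)$-form on $N$ with eigenvalues $b_1,b_2$ relative to $F$, and $h$ is a function on $N$, then
\begin{equation}\label{eqn:wedge}
\Lambda\beta=b_1+b_2,\qquad \beta\w\beta=b_1b_2\,F^2,\qquad dd^\phi h\w F=-\tfrac12(\Box_{g^T}h)\,F^2 .
\end{equation}
In particular $\beta\w\beta=-\frac12|\beta|^2F^2$ when $\beta$ is primitive.

\section{Co-K\"ahler-like manifolds}\label{sec:CKL}

We derive Theorem~\ref{thm:CKL} from the next proposition. For the Bismut connection it is the theorem of Zhao and Zheng \cite{ZZ}. Step~1 of the proof is known \cite{AF,IS}, and the symmetry argument in Step~5 is used in \cite{ZZ} for the first derivative of the torsion.

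\begin{prop}\label{prop:ZZ}
Let $\nabla$ be a metric connection with torsion $3$-form $H$. Suppose that $\nabla$ preserves an orthogonal almost complex structure $J$ and that $H^{3,0}=0$. Then $\nabla$ satisfies the first Bianchi identity if and only if $dH=0$ and $\nabla H=0$.
\end{prop}

\begin{proof}
If $dH=0$ and $\nabla H=0$, the Bianchi identity follows from \eqref{eqn:B2}. Conversely, assume the Bianchi identity and set $\Omega(X,Y,Z,W)=(\nabla_XH)(Y,Z,W)$. By \eqref{eqn:B2} and \eqref{eqn:B1},
\[
\Omega=-\tfrac12dH=-\tfrac13\sigma .
\]
So $\Omega$ is a $4$-form, and it suffices to show that $\Omega=0$. Define skew-symmetric endomorphisms by $H_XY=T(X,Y)$ and $g(\Omega_{X,Y}Z,W)=\Omega(X,Y,Z,W)$. A dot denotes their action on tensors as derivations.

\step{Step 1: first derivatives.}
Expanding the definitions gives $H_X\cdot H=-\iota_X\sigma$. Since $\Omega=-\frac13\sigma$ is obtained from $H\otimes H$ by metric contraction, the Leibniz rule carries the first of the following identities over to the second:
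\begin{equation}\label{eqn:third}
\iota_X\Omega=\nabla_XH=\tfrac13H_X\cdot H,\qquad \nabla_X\Omega=\tfrac13H_X\cdot\Omega .
\end{equation}

\step{Step 2: if $\nabla_Z\Omega=0$ for a complex tangent vector $Z$, then $\iota_Z\Omega=0$.}
As $H_X$ is skew-symmetric, \eqref{eqn:third} gives $\langle\iota_X\Omega,H\rangle=0$ for all $X$. Differentiating,
\[
\langle\iota_X\nabla_Z\Omega,H\rangle+\langle\iota_X\Omega,\iota_Z\Omega\rangle=0 .
\]
Now take $X=\bar Z$.

\step{Step 3: the Ricci identity for $\Omega$.}
Insert $Y$ in the first identity of \eqref{eqn:third}, and differentiate the second. This gives
\[
[H_X,H_Y]=3\Omega_{X,Y}+H_{T(X,Y)},\qquad
\nabla^2_{X,Y}\Omega=\tfrac13\Omega_{X,Y}\cdot\Omega+\tfrac19H_Y\cdot(H_X\cdot\Omega).
\]
The Ricci identity $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}+\nabla_{T(X,Y)}$ therefore yields
\begin{equation}\label{eqn:ROmega}
3R(X,Y)\cdot\Omega=\Omega_{X,Y}\cdot\Omega+2\nabla_{T(X,Y)}\Omega .
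\end{equation}

\step{Step 4: $\iota_{T(u,v)}\Omega=0$ for all $(1,0)$-vectors $u,v$.}
For every $X$, the form $\iota_X\Omega=\nabla_XH$ has no $(3,0)$ or $(0,3)$ part. Hence $\Omega$ has type $(2,2)$, and so do its covariant derivatives. Thus $\Omega_{u,v}$ kills $(1,0)$-vectors and sends $(0,1)$-vectors to $(1,0)$-vectors, which shows that $\Omega_{u,v}\cdot\Omega$ has type $(1,3)$.

Moreover $R(u,v)=0$, because $R(u,v,\cdot,\cdot)=R(\cdot,\cdot,u,v)$ and $\nabla J=0$. For $(X,Y)=(u,v)$, the two terms on the right of \eqref{eqn:ROmega} have different types and add up to zero. So $\nabla_{T(u,v)}\Omega=0$, and Step~2 applies.

\step{Step 5: conclusion.}
Let $u,v,w$ be $(1,0)$-vectors. By Step~4, the Ricci identity for $H$ reads
\[
\iota_v\nabla_u\Omega-\iota_u\nabla_v\Omega=R(u,v)\cdot H-\iota_{T(u,v)}\Omega=0 .
\]
Thus $(\nabla_u\Omega)(v,w,\cdot,\cdot)$ is symmetric in $u,v$ and skew-symmetric in $v,w$, so it vanishes. Since $\nabla_u\Omega$ has type $(2,2)$, this means $\nabla_u\Omega=0$. By Step~2, $\iota_u\Omega=0$ for every $(1,0)$-vector $u$. Hence $\Omega=0$.
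\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CKL}]
Give $M\times\R$ the product metric and connection, whose torsion and curvature are those of $M$. Define $J=\phi$ on $\ker\eta$, $J\xi=\partial_t$ and $J\partial_t=-\xi$. Then $J$ is orthogonal and parallel. The form $\eta\w d\eta$ has no $(3,0)$ part, since $d\eta$ has type $(1,1)$. Neither does $d^\phi F$, since the transverse complex structure is integrable. Proposition~\ref{prop:ZZ} now applies.
\end{proof}

\section{\texorpdfstring{$\nabla$}{Nabla}-flat manifolds}\label{sec:flat}

We only need flat connections with closed torsion. This is the easy case of the theory of Cartan and Schouten; see \cite{AF}.

\begin{lem}\label{lem:flat}
Let $M$ be a compact Sasaki with torsion manifold with $R=0$ and $dH=0$. Then its universal cover is a Lie group whose left-invariant vector fields are the $\nabla$-parallel ones. The metric is bi-invariant and the almost contact structure is left-invariant.
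\end{lem}

\begin{proof}
By \eqref{eqn:B2}, $\nabla H=0$. The parallel vector fields trivialize the tangent bundle of the universal cover. They have constant length, so they are complete. The bracket $[X,Y]=-T(X,Y)$ of two of them is again parallel. By Lie's theorems they are the left-invariant fields of a group structure. Parallel tensors are then left-invariant, and $g$ is bi-invariant because $g([X,Y],Z)=-H(X,Y,Z)$ is totally skew-symmetric.
\end{proof}

\section{\texorpdfstring{$\nabla$}{Nabla}-Einstein manifolds}\label{sec:E}

From now on $\dim M=5$. The following local identities are known \cite{FI,BFFG}; we include a short derivation.

\begin{lem}\label{lem:local}
On a $\nabla$-Einstein $5$-manifold, $c$ is constant and
\begin{equation}\label{eqn:local}
\rho^C=c\,d\eta+d(\phi\theta),\qquad \Ric^\nabla(X,Y)=-(\nabla_X\theta)(Y).
\end{equation}
\end{lem}

\begin{proof}
Put $\tau(X)=\Lambda(\iota_XH)$. By \eqref{eqn:H}, $\tau=c\eta+\phi\theta$. Let $\Psi,a,\alpha$ be as in Remark~\ref{rmk:ricci}, and set $Z_j=(e_j-i\phi e_j)/\sqrt2$. If $X$ is $\xi$ or a horizontal $(0,1)$-vector, then $\iota_X\Psi=0$. Expressing $d$ through $\nabla$ and $T$, we get
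\begin{align*}
d\Psi(X,Z_1,Z_2)&=(\nabla_X\Psi)(Z_1,Z_2)+\Psi(T(X,Z_1),Z_2)+\Psi(Z_1,T(X,Z_2))\\
&=\Big(-ia(X)+\sum_jH(X,Z_j,\bar Z_j)\Big)\Psi(Z_1,Z_2)=-i(a+\tau)(X)\,\Psi(Z_1,Z_2).
\end{align*}
The real forms $\alpha$ and $a+\tau$ agree on all such $X$, so they are equal. Since $da=\rho^\nabla=0$, we obtain $\rho^C=d\tau$. The forms $\rho^C,d\eta,\phi\theta$ and the function $c$ are basic, so contraction with $\xi$ gives $dc=0$. The first identity follows.

Next apply \eqref{eqn:B2} with the vectors $X,Y,\phi e_j,e_j$ in place of $W,X,Y,Z$, and sum over $j$. Since $R$ is $\phi$-invariant in its last two arguments and $dH=0$,
\[
-\rho^\nabla(X,Y)+\Ric^\nabla(X,\phi Y)=(\nabla_X\tau)(Y)=-(\nabla_X\theta)(\phi Y).
\]
This proves the second identity for horizontal $Y$. For $Y=\xi$ both of its sides vanish, as $\nabla\xi=0$.
\end{proof}

\subsection{The parallel vector field}

The next statement is due to Kennon and Streets \cite{KS}. In dimension five it has the following direct proof.

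\begin{prop}\label{prop:f}
On a compact $\nabla$-Einstein $5$-manifold there is a smooth function $f$, unique up to an additive constant, such that $V=\theta^\sharp-\grad f$ is $\nabla$-parallel. Moreover $V$ is horizontal and $f$ is basic.
\end{prop}

\begin{proof}
By \eqref{eqn:local}, $d(\phi\theta)$ has type $(1,1)$. This says that $\partial\theta^{1,0}=0$, so $d\theta$ also has type $(1,1)$. It is primitive, since $d\theta\w F=d(dF)=0$. The basic $5$-form $d\eta\w\theta\w d\theta$ vanishes, so Stokes' theorem gives
\[
0=\int_M\eta\w d\theta\w d\theta=-\tfrac12\int_M|d\theta|^2\,\eta\w F^2 .
\]
Hence $d\theta=0$.

Consider the elliptic operator $Lh=\Box_gh-\theta(\grad h)$, which has index zero. By the strong maximum principle, $h$ is constant whenever $Lh$ does not change sign. So $\ker L=\R$, the image of $L$ contains no non-zero constant, and $C^\infty(M)=\operatorname{im}L\oplus\R$. Choose $f$ such that $Lf$ differs from $\dv\theta^\sharp-|\theta|^2$ by a constant. Then $V^\flat$ is closed and $\dv V-\theta(V)$ is constant. Since $\nabla^g_VV=\frac12\grad|V|^2$, it follows that
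\[
V(\dv V)=(\nabla^g_V\theta)(V)+\tfrac12\theta(\grad|V|^2).
\]
Insert this in Bochner's formula $\frac12\Box_g|V|^2=|\nabla^gV|^2+\Ric^g(V,V)+V(\dv V)$. Using \eqref{eqn:ric}, \eqref{eqn:local} and $(\nabla^g_V\theta)(V)=(\nabla_V\theta)(V)$, we find
\[
\tfrac12L|V|^2=|\nabla^gV|^2+\tfrac14\sum_i|T(V,E_i)|^2\geq0 .
\]
Thus $|V|^2$ is constant, both terms on the right vanish, and $\nabla V=0$.

A parallel gradient vanishes, because it is zero at a critical point. This gives uniqueness. In the same way the constant $\eta(V)=-\xi(f)$ is zero.
\end{proof}

\subsection{Splitting of the transverse geometry}

We now come to the key step.

\begin{prop}\label{prop:split}
Let $M$ be a compact Sasaki with torsion $5$-manifold. Suppose that $g^T$ is K\"ahler and that its Ricci tensor has distinct constant eigenvalues $\lambda_1,\lambda_2\geq0$. Write $F=F_1+F_2$ and $\rho^C=\lambda_1F_1+\lambda_2F_2$ according to the eigenspaces. Then locally there are basic $(1,0)$-forms $\zeta_j$ and basic real $1$-forms $\alpha_j$ such that
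\[
\zeta_j\w\bar\zeta_j=2iF_j,\qquad d\zeta_j=-i\alpha_j\w\zeta_j,\qquad d\alpha_j=\lambda_jF_j\qquad(j=1,2).
\]
\end{prop}

\begin{proof}
We work on a local quotient $N$. Choose $(1,0)$-forms with $\zeta_j\w\bar\zeta_j=2iF_j$. Each is unique up to a factor of modulus one.

\step{Step 1: structure equations.}
The forms $F_1,F_2$ are closed, being constant linear combinations of $F$ and $\rho^C$. Wedging $d(\zeta_1\w\bar\zeta_1)=0$ with $\zeta_1$ gives $d\zeta_1\w\zeta_1\w\bar\zeta_1=0$. As $d\zeta_1$ has no $(0,2)$ part, we can write
\[
d\zeta_1=\beta\w\zeta_1+p_1\,\zeta_2\w\bar\zeta_1
\]
for a $1$-form $\beta$ and a function $p_1$. Now $dF_1=0$ says that $\beta+\bar\beta=q\zeta_1+\bar q\bar\zeta_1$ for some function $q$. Replacing $\beta$ by $\beta-q\zeta_1$ makes it imaginary. The same applies to $\zeta_2$, so there are real forms $\alpha_j$ with
\begin{equation}\label{eqn:str}
d\zeta_1=-i\alpha_1\w\zeta_1+p_1\,\zeta_2\w\bar\zeta_1,\qquad
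d\zeta_2=-i\alpha_2\w\zeta_2+p_2\,\zeta_1\w\bar\zeta_2 .
\end{equation}
Remark~\ref{rmk:ricci}, applied to $\Psi=\zeta_1\w\zeta_2$, gives
\begin{equation}\label{eqn:sum}
d\alpha_1+d\alpha_2=\lambda_1F_1+\lambda_2F_2 .
\end{equation}
Another choice of the $\zeta_j$ multiplies each $p_j$ by a factor of modulus one. Hence $|p_1|$ and $|p_2|$ are continuous functions on the whole of $M$.

\step{Step 2: $p_1=p_2=0$.}
Suppose that $|p_1|$ has a positive maximum, and work near the corresponding point $x\in N$. After changing the phase of $\zeta_2$, we may assume that $p:=p_1$ is real and positive. Put $\mu=p\,\zeta_2$. Differentiating the first equation in \eqref{eqn:str} gives
\[
(d\mu+2i\alpha_1\w\mu)\w\bar\zeta_1=(i\,d\alpha_1+\mu\w\bar\mu)\w\zeta_1 .
\]
Let $\Sigma$ be the leaf through $x$ of the integrable distribution $\ker F_1=\{\zeta_1=0\}$. It is a complex curve, to which we give the induced metric. Evaluate the last identity on two vectors tangent to $\Sigma$ and on the vector dual to $\zeta_1$ or to $\bar\zeta_1$. This shows that both brackets restrict to zero on $\Sigma$. Together with \eqref{eqn:str}, we have on $\Sigma$
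\[
d\alpha_1=-2p^2F_2,\qquad d(p\,\zeta_2)=-2i\alpha_1\w p\,\zeta_2,\qquad d\zeta_2=-i\alpha_2\w\zeta_2 .
\]
By \eqref{eqn:conf} in complex dimension one, the last two equations give $d^\phi\log p=2\alpha_1-\alpha_2$ on $\Sigma$. Differentiating and using \eqref{eqn:sum},
\[
-(\Box_\Sigma\log p)\,F_2=3\,d\alpha_1-\lambda_2F_2,
\qquad\text{that is,}\qquad
\Box_\Sigma\log p=6p^2+\lambda_2>0 .
\]
This is impossible at the maximum point $x$. Since $M$ is compact, $p_1=0$. By symmetry $p_2=0$.

\step{Step 3: conclusion.}
Differentiating $d\zeta_j=-i\alpha_j\w\zeta_j$ gives $d\alpha_j\w\zeta_j=0$. The real form $d\alpha_j$ is therefore a multiple of $F_j$, and \eqref{eqn:sum} shows that $d\alpha_j=\lambda_jF_j$.
\end{proof}

\begin{rmk}
Compactness is used only to attain a maximum, and nothing is integrated. This is why the Reeb foliation needs no special treatment. The same argument on a compact K\"ahler surface proves the splitting theorem of \cite{ADM} for non-negative eigenvalues in complex dimension two.
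\end{rmk}

\subsection{Compact \texorpdfstring{$\nabla$}{Nabla}-Einstein manifolds in dimension 5}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
Proposition~\ref{prop:f} provides $f$.

\step{The case $V\neq0$.}
Each $R(X,Y)$ kills $\xi$. Since $\rho^\nabla=0$, it acts on $\ker\eta\cong\C^2$ as an element of $\mathfrak{su}(2)$. It also kills the non-zero horizontal vector $V$, so it vanishes. By Lemma~\ref{lem:flat} the universal cover is a simply connected $5$-dimensional group with a bi-invariant metric. It is therefore isometric to $\R^2\times\SU(2)$, unless it is abelian. In the abelian case $H=0$, so $\theta=0$ by \eqref{eqn:H}. Then $V=-\grad f$ has a zero, a contradiction.

\step{The equations for $V=0$.}
Now $\theta=df$, so $\tilde F=e^{-f}F$ is closed and $\tilde g^T$ is K\"ahler. By \eqref{eqn:conf} with $h=-f$, its Ricci form is $\tilde\rho=\rho^C-dd^\phi f$. Hence \eqref{eqn:local} and its trace give
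\begin{equation}\label{eqn:rho}
\tilde\rho=c\,d\eta,\qquad \tilde s^T=2e^f\Lambda\tilde\rho=2c^2e^f .
\end{equation}
By \eqref{eqn:H} we have $H=\eta\w d\eta+d^\phi(e^f)\w\tilde F$. In view of \eqref{eqn:wedge}, the condition $dH=0$ becomes
\begin{equation}\label{eqn:dH}
d\eta\w d\eta=\tfrac12(\Box_{\tilde g^T}e^f)\,\tilde F^2 .
\end{equation}

\step{The case $V=0$, $c=0$.}
Here $d\eta$ is primitive, so \eqref{eqn:dH} gives $\Box_{\tilde g^T}e^f\leq0$. By the strong maximum principle on the local quotients, the set where $f$ attains its minimum is open. So $f$ is constant, and \eqref{eqn:dH} forces $d\eta=0$. Thus $\theta=0$ and $H=0$. By \eqref{eqn:local}, both $g$ and the K\"ahler metric $g^T$ are Ricci-flat.

We finish with a variant of Tischler's argument \cite{Tis}. By Bochner's theorem, harmonic $1$-forms on $M$ are parallel. The form $\eta$ is harmonic and $\eta(\xi)=1$. Hence some member of a basis of $H^1(M,\Z)$ has a harmonic representative $\gamma$ for which the constant $\gamma(\xi)$ is non-zero. Integrating $\gamma$ gives a submersion $M\to\R/\Z$. A fibre $S$ is compact, and it is connected because $[\gamma]$ is primitive in $H^1(M,\Z)$. Being transverse to $\xi$, it inherits the transverse Ricci-flat K\"ahler structure. The flow of $\xi$ permutes the fibres, and at time $1/\gamma(\xi)$ it induces a holomorphic isometry of $S$. Then $M$ is the mapping torus of this isometry.

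\step{The case $V=0$, $c\neq0$, $f$ constant.}
Now $g^T$ itself is K\"ahler, with $\rho^C=c\,d\eta$. Its Ricci form has trace $c^2$, and it has square zero by \eqref{eqn:dH}. So its Ricci eigenvalues are $\lambda_1=c^2$ and $\lambda_2=0$. In the notation of Proposition~\ref{prop:split}, $d\eta=cF_1$, and the forms $\alpha_1-c\eta$ and $\alpha_2$ are closed. Write them locally on $M$ as $dt_1$ and $dt_2$, and replace $\zeta_j$ by $e^{it_j}\zeta_j$. We obtain
\[
d\eta=\tfrac{c}{2i}\,\zeta_1\w\bar\zeta_1,\qquad d\zeta_1=-ic\,\eta\w\zeta_1,\qquad d\zeta_2=0 .
\]
For the $\phi$-basis dual to $\{\eta,\operatorname{Re}\zeta_j,\operatorname{Im}\zeta_j\}$, this says that the only non-zero brackets are
\[
[\xi,e_1]=c\,\phi e_1,\qquad [e_1,\phi e_1]=c\,\xi,\qquad [\phi e_1,\xi]=c\,e_1 .
\]
The flat connection which makes this frame parallel preserves the structure and has totally skew-symmetric torsion. By uniqueness in Theorem~\ref{thm:FI}, it is $\nabla$. Lemma~\ref{lem:flat} then identifies the universal cover with $\SU(2)\times\C$, where $\mathfrak{su}(2)$ is spanned by $\xi,e_1,\phi e_1$. After the rescaling $(\xi,\eta,g)\mapsto(\frac2c\xi,\frac c2\eta,\frac{c^2}4g)$, the structure on this factor is the standard Sasaki structure of the unit $3$-sphere.

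\step{The case $V=0$, $c\neq0$, $f$ non-constant.}
If $\nabla$ were flat, then $df=\theta$ would be parallel by \eqref{eqn:local}, and hence zero. So $\nabla$ is not flat. By \eqref{eqn:rho}, the scalar curvature of the local K\"ahler quotients $(N,\tilde g^T)$ is the positive non-constant function $2c^2e^f$. Let $r_1,r_2$ be the Ricci eigenvalues of $\tilde g^T$, so that $\tilde s^T=2(r_1+r_2)$ and $|\widetilde{\Ric}|^2=2(r_1^2+r_2^2)$. Multiplying \eqref{eqn:dH} by $4c^2$ and using \eqref{eqn:rho} and \eqref{eqn:wedge}, we get
\[
\Box_{\tilde g^T}\,\tilde s^T=4r_1r_2=\tfrac12(\tilde s^T)^2-|\widetilde{\Ric}|^2,
\]
which is \eqref{eqn:box}.
\end{proof}

\end{document}
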